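\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\ulambda}{{\boldsymbol{\lambda}}}
\newcommand{\umu}{{\boldsymbol{\mu}}}
\newcommand{\uemptyset}{{\boldsymbol{\emptyset}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ug}{\Phi^{e}_{\bf s}}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\sh}{sh}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[Th]{Example}

\begin{document}

\title{Uglov multipartitions and Bruhat chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Jacon's theorem that the Uglov bipartitions are the leading terms of the monomials in the Chevalley operators applied to the empty bipartition. This theorem generalizes a conjecture of Dipper, James and Murphy. The proof has no case distinction on the charge and is valid in every level.
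\end{abstract}

\section{Introduction}

Uglov multipartitions are the vertices of the crystal of an irreducible highest weight $\widehat{\mathfrak{sl}}_e$-module, when this module is realized inside a Fock space \cite{JMMO,Ug}. They depend on a charge ${\bf s}\in\Z^l$, where $l$ is the level. They also serve as labels for:
\begin{itemize}
\item simple modules of Hecke algebras of type $B_n$ and of Ariki--Koike algebras \cite{GJ},
\item the simple modules of Cherednik algebras which survive the KZ functor \cite{CGG},
\item certain unipotent modules of finite unitary groups \cite{GHJ}.
\end{itemize}

When the entries of ${\bf s}$ are far apart, one obtains the Kleshchev multipartitions. A conjecture of Dipper, James and Murphy \cite{DJM} predicts that these are detected by residue sequences of standard tableaux. It was proved in level two by Ariki and Jacon \cite{AJ}, for $e=\infty$ and $e=2$ in \cite{Hu,HZW}, and in general by Jacon \cite{J1}. In \cite{J2}, Jacon extended it to every charge in level two. His argument starts from the FLOTW charges, carries a residue sequence along the crystal isomorphisms which change the charge, and ends with a case analysis of boundary nodes. The statement for arbitrary level and charge is raised as a question in \cite{J1,J2}, and we know of no earlier proof of it.

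The purpose of this note is to prove the theorem of \cite{J2} directly, and in every level (Theorem~\ref{main}). We use neither FLOTW multipartitions, nor crystal isomorphisms, nor the triangularity of the canonical basis. The one quoted result is the dimension formula \eqref{dim}, and it is needed only for the easy implication.

The idea is to treat the problem as an optimization. The order on multipartitions is given by a binary number, which is a sum of contributions of the components. Given an Uglov multipartition $\ulambda$, we construct a sequence of residues, each with a price, such that every component of $\ulambda$ maximizes its own contribution minus its cost. All the terms of a monomial formed from this sequence have the same total cost, so none of them can exceed $\ulambda$.

The tools have known origins. Our chains are a periodic version of the defining chains of standard monomial theory \cite{LS}, and Proposition~\ref{carry} adapts Littelmann's argument that such chains are stable under root operators \cite{Li}. Littelmann paths were first applied to Kleshchev bipartitions in \cite{AKT}. The operation in Lemma~\ref{lower} is a continuous root operator, or Pitman transform \cite{BBO}. Lemma~\ref{toggle} is a variant of the invariance of last passage values under this transform \cite{NY,BBO,DOV}, proved diagonal by diagonal as in Pak's form of the RSK correspondence \cite{Pak}. The passage from chains to prices was suggested by the descriptions of Mirkovi\'c--Vilonen cycles in \cite{GL,Ka}. No result from the papers cited in this paragraph is assumed.

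\section{Several definitions}

Fix $l\geq 1$, ${\bf s}=(s_1,\ldots,s_l)\in\Z^l$ and $e\in\Z_{>1}\sqcup\{\infty\}$. Put $I=\Z/e\Z$ (with $I=\Z$ if $e=\infty$) and $q=2^l$.

\subsection{Partitions and abaci}

Let $\mu$ be a partition, to which we attach a \emph{charge} $m\in\Z$. The node $(a,b)$ has \emph{content} $b-a+m$, and its \emph{residue} is the class of the content in $I$. We identify $\mu$ with its \emph{abacus}
$$X=\{\mu_a-a+m\mid a\geq 1\}\subset\Z .$$
The empty partition is $\Z_{<m}$. Adding a node of content $j$ replaces $j-1$ by $j$ in $X$. We set
$$n_j(X)=|X\cap[j,\infty)|,\qquad E(X)=\sum_{j\in X}q^j .$$
For abaci of the same charge, $X\leq Y$ means that $n_j(X)\leq n_j(Y)$ for all $j$. This is the inclusion of Young diagrams. Two abaci differ in finitely many elements, so $E(X)$ determines $X$.

\subsection{Orders on nodes and on multipartitions}

In an $l$-partition $\ulambda=(\lambda^1,\ldots,\lambda^l)$, the component $\lambda^c$ has charge $s_c$. A node $(a,b,c)$ of content $j=b-a+s_c$ is given the \emph{height}
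$$2^{-c}q^j=2^{lj-c}.$$
We compare nodes by height. Thus the larger content wins, and for equal contents the smaller component wins.

The \emph{boundary sequence} of $\ulambda$ lists in decreasing order the nodes $(a,\lambda^c_a,c)$ for $a\geq1$ and $1\leq c\leq l$, including the virtual ones with $\lambda^c_a=0$. We write $\umu\prec_{\bf s}\ulambda$ if the boundary sequence of $\umu$ is lexicographically smaller than that of $\ulambda$. For $l=2$ these are the orders of \cite{J2}.

The heights in the boundary sequence of $\ulambda$ are distinct powers of $2$, and their sum is
$$E(\ulambda):=\sum_{c=1}^l2^{-c}E(\lambda^c).$$
For two $l$-partitions the sets of heights differ in finitely many elements. The largest of these decides both the lexicographic comparison and the comparison of the sums. Hence
\begin{equation}\label{order}
\umu\prec_{\bf s}\ulambda\iff E(\umu)<E(\ulambda).
\end{equation}

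\section{Uglov multipartitions}

\subsection{Definition}

Let $i\in I$. List the addable and removable $i$-nodes of $\ulambda$ in increasing order. Delete a removable node and an addable node which immediately follows it, and repeat as long as possible. The greatest remaining addable node, if there is one, is the \emph{good} $i$-node. Observe that
\begin{equation}\label{next}
\text{the successor of the good node in the original list, if any, is removable.}
\end{equation}
Indeed, an addable successor could never be deleted.

The \emph{Uglov $l$-partitions} are those obtained from the empty $l$-partition $\uemptyset$ by successively adding good nodes. Those of rank $n$ form the set $\Ug(n)$.

The Fock space is the complex vector space with basis the $l$-partitions. The Chevalley operator $f_i$ sends $\ulambda$ to the sum of the $l$-partitions obtained by adding one $i$-node. Let $V_{\bf s}(n)$ be the span of the vectors $f_{i_1}\cdots f_{i_n}.\uemptyset$. The Uglov $l$-partitions form the crystal of the module generated by $\uemptyset$ (see \cite{JMMO,Ug} or \cite[Ch.~6]{GJ}), so
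\begin{equation}\label{dim}
\dim V_{\bf s}(n)=|\Ug(n)|.
\end{equation}

\subsection{Main result}

For $l=2$, the following statement is the main theorem of \cite{J2}.

\begin{Th}\label{main}
Let $e\in\Z_{>1}\sqcup\{\infty\}$ and ${\bf s}\in\Z^l$. An $l$-partition $\ulambda$ lies in $\Ug(n)$ if and only if there are $i_1,\ldots,i_n\in I$ and integers $c_{\ulambda,\umu}$, with $c_{\ulambda,\ulambda}\neq0$, such that
$$f_{i_1}\cdots f_{i_n}.\uemptyset=c_{\ulambda,\ulambda}\,\ulambda+\sum_{\umu\prec_{\bf s}\ulambda}c_{\ulambda,\umu}\,\umu .$$
\end{Th}

For fixed $n$ and ${\bf s}$, all the contents involved lie in a bounded interval. If $e$ exceeds its length, then distinct contents have distinct residues, and the statement is the same as for $e=\infty$. We therefore assume from now on that $e$ is finite.

\section{Proof of the main result}

\subsection{Chains}

A \emph{step function} on $[0,\infty)$ will mean a function which is constant on each of finitely many intervals $[0,u_1),[u_1,u_2),\ldots,[u_r,\infty)$. A \emph{chain} is a family $w=(w_u)_{u\geq0}$ of permutations of $\Z$ with the following properties.
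\begin{enumerate}
\item[(C1)] For each $m\in\Z$, the set $X_m(u):=w_u(\Z_{<m})$ is an abacus of charge $m$, and $u\mapsto X_m(u)$ is a weakly increasing step function.
\item[(C2)] $w_u(k+e)=w_{q^eu}(k)+e$ for all $k$ and $u$.
\end{enumerate}
Condition (C1) says that $w_u$ increases in the Bruhat order. The chain with $w_u=\mathrm{id}$ for all $u$ is called \emph{trivial}. A chain \emph{carries} $\ulambda$ if $X_{s_c}(2^{-c})=\lambda^c$ for $c=1,\ldots,l$.

\begin{Prop}\label{carry}
Every Uglov $l$-partition is carried by a chain.
\end{Prop}

\begin{proof}
The trivial chain carries $\uemptyset$. Suppose that $w$ carries $\ulambda$, and let $\gamma$ be the good $i$-node of $\ulambda$. Let $\alpha$ be its height. Let $\beta$ be the height of its successor in \eqref{next}, or $\infty$ if there is none. Regard $w_u$ as the sequence $(w_u(k))_{k\in\Z}$. For every $j\equiv i$ such that
$$\alpha\leq uq^j<\beta\qquad\text{and}\qquad j-1\text{ precedes }j\text{ in }w_u,$$
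exchange the values $j-1$ and $j$. This preserves (C2). Its effect on $X_m(u)$ is to add all the addable $i$-nodes whose content $j$ satisfies $\alpha\leq uq^j<\beta$. So we still have step functions, and exactly $\gamma$ is added to $\ulambda$.

It remains to check monotonicity. The number $n_j(X_m(u))$ is unchanged if $j\not\equiv i$. If $j\equiv i$, it is replaced on the interval $[\alpha q^{-j},\beta q^{-j})$ by $n_j^+(X_m(u))$, where
$$n_j^+(X):=\min\bigl(n_{j-1}(X),\,n_{j+1}(X)+1\bigr)=\begin{cases}n_j(X)+1&\text{if $X$ has an addable node of content $j$,}\\ n_j(X)&\text{otherwise.}\end{cases}$$
The first expression shows that $n_j^+(X_m(u))$ is weakly increasing in $u$. So it suffices to show, when $\beta$ is finite, that $X_m(v)$ has no addable node of content $j$ for $v=\beta q^{-j}$.

By \eqref{next}, $\beta=2^{-c}q^{j_0}$, where $j_0\equiv i$ is the content of a removable node of $\lambda^c=X_{s_c}(2^{-c})$. Hence $j_0$ precedes $j_0-1$ in $w_{2^{-c}}$. By (C2), $j$ precedes $j-1$ in $w_v$, which gives the claim.
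\end{proof}

\subsection{Lowering a chain}

To a chain $w$ we attach the functions
$$\tau_m(u)=\int_0^uE(X_m(v))\,dv,\qquad y_k=\tau_{k-1}-2\tau_k+\tau_{k+1}.$$
They are continuous and piecewise linear, with finitely many pieces, and they vanish at $0$. The right derivative of $y_k$ at $u$ is $q^{w_u(k)}-q^{w_u(k-1)}$, which is never zero. By (C2), we have $y_{k+e}(u)=y_k(q^eu)$.

We write $X_m(\infty)$ and $w_\infty(k)$ for the final values of $X_m(u)$ and $w_u(k)$. Let $\|w\|$ be the sum of the ranks of the partitions $X_1(\infty),\ldots,X_e(\infty)$. Objects attached to a chain $w'$ carry a prime.

\begin{lemma}\label{lower}
Let $w$ be a nontrivial chain. There are a residue $i$, a real number $p$ and a chain $w'$ with $\|w'\|<\|w\|$ such that the functions $R_k:=\tau_k-\tau'_k$ vanish for $k\not\equiv i$, while for $k\equiv i$ and $0\leq x\leq z$,
\begin{align}
\max_{[x,z]}y'_k&=\max_{[x,z]}y_k+R_k(x)+R_k(z),\label{P1}\\
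\max\Bigl(0,\ \max_{[0,z]}y'_k-p\Bigr)&=R_k(z).\label{P2}
\end{align}
\end{lemma}

\begin{proof}
By (C2), $w_\infty(k+e)=w_\infty(k)+e$. If $w_\infty$ were increasing, it would be a translation. Then every $X_m(\infty)$ would be the empty partition, and $w$ would be trivial. So there is a residue $i$ with $w_\infty(k-1)>w_\infty(k)$ for all $k\equiv i$. For these $k$, the function $y_k$ tends to $-\infty$, and we put
$$M_k(u)=\max_{v\geq u}y_k(v),\qquad p=M_k(0).$$
As $M_{k+e}(u)=M_k(q^eu)$, the number $p$ does not depend on $k$.

Let $D_k$ be the set of points where $M_k$ has nonzero right derivative. It is a finite union of intervals, closed on the left and open on the right, and it contains all large $u$. On $D_k$ we have $M_k=y_k$, hence $w_u(k-1)>w_u(k)$. Define $w'_u$ by exchanging the entries $w_u(k-1)$ and $w_u(k)$ for every $k\equiv i$ with $u\in D_k$.

\emph{The family $w'$ is a chain.} Condition (C2) is inherited, and $X'_m=X_m$ for $m\not\equiv i$. For $k\equiv i$, let
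$$X_k^-(u)=X_{k-1}(u)\cup\{\min(w_u(k-1),w_u(k))\}.$$
Then $X_k^-\leq X_k$. Moreover $X_k^-$ is weakly increasing in $u$, because
$$n_j(X_k^-)=\max\bigl(n_j(X_{k-1}),\,n_j(X_{k+1})-1\bigr).$$
Now $X'_k$ equals $X_k^-$ on $D_k$ and $X_k$ elsewhere. So it can only decrease at a point $u_0>0$ where one enters $D_k$. Just before $u_0$, the function $M_k$ is constant with value $y_k(u_0)$, so $y_k$ has positive slope. This means that $X_k=X_k^-$ just before $u_0$, so there is no decrease. Also $\|w'\|<\|w\|$, since $D_k$ contains all large $u$.

\emph{The two identities.} Fix $k\equiv i$ and drop it from the notation. The right derivative of $R$ is $q^{w_u(k-1)}-q^{w_u(k)}$ on $D$, and is $0$ elsewhere. This is also the right derivative of $-M$. Hence
$$R=p-M,\qquad y'=y+2R.$$
If $M(x)=M(z)$, then $R$ is constant on $[x,z]$, and \eqref{P1} is clear. Otherwise $\max_{[x,z]}y=M(x)$, and on $[x,z]$ we have
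$$y'=y+2p-2M\leq 2p-M(z).$$
Equality holds at the first point $v$ with $M(v)=M(z)$, since $y(v)=M(v)$ there. As $2p-M(z)=M(x)+R(x)+R(z)$, this proves \eqref{P1}.

Taking $x=0$ gives $\max_{[0,z]}y'-p=R(z)+\bigl(\max_{[0,z]}y-p\bigr)$. The last term is at most $0$, and it is $0$ when $R(z)>0$. Since $R\geq0$, this proves \eqref{P2}.
\end{proof}

\subsection{Prices}

Fix $m\in\Z$ and $u\geq0$. A \emph{filling} of a partition $\mu$ of charge $m$ is a map $\varphi$ from its nodes to $[0,u]$ which weakly decreases along rows and down columns. For a chain $w$, set
$$W(\mu)=\tau_m(u)+\max_\varphi\sum_{\gamma\in\mu}y_{\cont(\gamma)}(\varphi(\gamma)).$$

\begin{lemma}\label{toggle}
With the notation of Lemma~\ref{lower}, we have
$$W(\mu)=\max_\nu\bigl(W'(\nu)-p\,|\nu\setminus\mu|\bigr),$$
where $\nu$ runs over the partitions obtained from $\mu$ by adding a possibly empty set of addable $i$-nodes.
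\end{lemma}

\begin{proof}
Extend each filling by $0$ to the rest of the quadrant $\Z_{>0}^2$, and by $u$ to row $0$ and column $0$. The possible values of a filling on the cells of residue other than $i$ are the same on both sides. We fix these values and compare the maxima over the remaining choices.

We have $\tau_m=\tau'_m+R_m$, and $y_k=y'_k+R_{k-1}+R_{k+1}$ for $k\not\equiv i$. So the fixed terms on the left exceed those on the right by
\begin{equation}\label{excess}
\sum_{k\equiv i}\Bigl(\delta_{k,m}R_k(u)+\sum_{\cont(\eta)=k\pm1}R_k(\varphi(\eta))\Bigr).
\end{equation}
Here $\eta$ runs over the quadrant. The sum is finite because $R_k(0)=0$.

Let $\gamma$ be a cell of the quadrant with content $k\equiv i$. The values at its four neighbours are fixed. Let $z_\gamma$ be the smaller of the values above it and to its left. Let $x_\gamma$ be the larger of the values below it and to its right. The choices at different cells $\gamma$ are independent, and they are as follows.
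\begin{itemize}
\item If $\gamma\in\mu$, its value ranges over $[x_\gamma,z_\gamma]$ on both sides.
\item If $\gamma$ is addable, then $x_\gamma=0$ and $\gamma$ contributes nothing on the left. On the right we may omit it, or pay $p$ and give it a value in $[0,z_\gamma]$.
\item Otherwise $x_\gamma=z_\gamma=0$, and $\gamma$ contributes to neither side.
\end{itemize}
By \eqref{P1} and \eqref{P2}, the best contribution of $\gamma$ on the right always exceeds that on the left by $R_k(x_\gamma)+R_k(z_\gamma)$.

Let $\gamma_1,\gamma_2,\ldots$ be the cells of content $k$, from top to bottom. Then $x_{\gamma_r}$ and $z_{\gamma_{r+1}}$ are, in some order, the values at the two cells below and to the right of $\gamma_r$. If $k=m$, these cells exhaust the diagonals $k\pm1$, and $z_{\gamma_1}=u$. If $k\neq m$, they miss a single cell, which is adjacent to $\gamma_1$ and has value $z_{\gamma_1}$. Therefore the sum of all the terms $R_k(x_\gamma)+R_k(z_\gamma)$ is exactly \eqref{excess}, and the two sides agree.
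\end{proof}

Suppose that residues $i_1,\ldots,i_N$ and real \emph{prices} $p_1,\ldots,p_N$ are given. A \emph{tableau} of charge $m$ is a sequence $T=(\emptyset=\nu_0\subseteq\nu_1\subseteq\cdots\subseteq\nu_N)$ of partitions of charge $m$, where $\nu_t$ is obtained from $\nu_{t-1}$ by adding a possibly empty set of addable $i_t$-nodes. There are finitely many tableaux of a given charge. We put
$$\sh(T)=\nu_N,\qquad \cost(T)=\sum_{t=1}^Np_t\,|\nu_t\setminus\nu_{t-1}|.$$

\begin{Prop}\label{prices}
For every chain there are residues $i_1,\ldots,i_N$ and prices $p_1,\ldots,p_N$ such that, for all $m\in\Z$ and $u\geq0$,
$$\tau_m(u)=\max_T\bigl(u\,E(\sh(T))-\cost(T)\bigr),$$
where $T$ runs over the tableaux of charge $m$.
\end{Prop}

\begin{proof}
Apply Lemma~\ref{lower} repeatedly until the chain is trivial. Let $(i_t,p_t)$ be the pair produced at the $t$-th step. For the trivial chain, $y_k(v)=(q^k-q^{k-1})v$ is increasing, so the constant filling $u$ is optimal and $W(\nu)=uE(\nu)$. For the original chain, $W(\emptyset)=\tau_m(u)$. Now apply Lemma~\ref{toggle} $N$ times.
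\end{proof}

\subsection{The proof}\label{proof}

Let $\ulambda\in\Ug(n)$. Take a chain which carries $\ulambda$, and take the residues and prices given by Proposition~\ref{prices}.

The function $\tau_{s_c}$ is the maximum of finitely many affine functions, and its right derivative at $2^{-c}$ is $E(\lambda^c)$. So there is a tableau $T^c$ of charge $s_c$ which attains the maximum at $u=2^{-c}$ and has slope $E(\sh(T^c))=E(\lambda^c)$. Thus $\sh(T^c)=\lambda^c$. Let $d_t$ be the total number of nodes added at step $t$ in $T^1,\ldots,T^l$. Then $d_1+\cdots+d_N=n$. Consider the monomial
$$f_{i_N}^{d_N}\cdots f_{i_1}^{d_1}.\uemptyset .$$
Adding an $i$-node never creates an addable $i$-node. So $\umu$ occurs in this vector exactly when there are tableaux $U^c$ of charges $s_c$ and shapes $\mu^c$ which add $d_t$ nodes in total at each step $t$. In particular $\ulambda$ occurs. For any $\umu$ which occurs, Proposition~\ref{prices} gives
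$$E(\umu)-\sum_tp_td_t=\sum_c\bigl(2^{-c}E(\mu^c)-\cost(U^c)\bigr)\leq\sum_c\tau_{s_c}(2^{-c})=E(\ulambda)-\sum_tp_td_t .$$
By \eqref{order}, either $\umu=\ulambda$ or $\umu\prec_{\bf s}\ulambda$. This proves the ``only if'' part of Theorem~\ref{main}.

The monomials just constructed have distinct leading terms. By \eqref{dim}, they form a basis of $V_{\bf s}(n)$. Hence the leading term of every nonzero vector of $V_{\bf s}(n)$ lies in $\Ug(n)$. This proves the ``if'' part. \qed

\begin{exa}
Take $e=3$, ${\bf s}=(1,0)$ and $\ulambda=((1),(1))$, so that $q=4$. Add the good $0$-node and then the good $1$-node. Proposition~\ref{carry} gives a chain for which $(w_u(-1),w_u(0),w_u(1))$ is
$$(-1,0,1)\ \text{ on }[0,\tfrac14),\qquad(0,-1,1)\ \text{ on }[\tfrac14,\tfrac12),\qquad(1,-1,0)\ \text{ on }[\tfrac12,\infty).$$
Two applications of Lemma~\ref{lower} give $(i_1,p_1)=(0,\frac3{16})$ and $(i_2,p_2)=(1,\frac32)$. The resulting monomial is $f_1f_0.\uemptyset=\ulambda+(\emptyset,(2))$.
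\end{exa}

\section{A consequence}

The applications to canonical bases and to decomposition matrices in \cite[\S5]{J2} use monomials with leading coefficient $1$. The construction above provides them as well. Write $f_i^{(d)}=f_i^d/d!$.

\begin{Cor}
The space $V_{\bf s}(n)$ has a basis of vectors of the form
$$f_{i_N}^{(d_N)}\cdots f_{i_1}^{(d_1)}.\uemptyset=\ulambda+\sum_{\umu\prec_{\bf s}\ulambda}b_{\ulambda,\umu}\,\umu,\qquad b_{\ulambda,\umu}\in\Z_{\geq0},$$
with one vector for each $\ulambda\in\Ug(n)$.
\end{Cor}

\begin{proof}
With divided powers, the coefficient of $\umu$ is the number of tuples $(U^c)$ in \S\ref{proof}. View a tableau as the map which sends each node to the step at which it is added. These are the maps $T$ which weakly increase along rows and columns and for which each node $\gamma$ has residue $i_{T(\gamma)}$.

The pointwise minimum and maximum of two tableaux of the same shape are therefore tableaux, and they have the same total cost as the original pair. So among the cheapest tableaux of shape $\lambda^c$ there is a pointwise smallest one. Choose it as $T^c$.

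Let $(U^c)$ be a tuple which contributes to the coefficient of $\ulambda$. It has the same total cost as $(T^c)$, so each $U^c$ is cheapest, and $U^c\geq T^c$ pointwise. The entries of both tuples add up to $\sum_tt\,d_t$, so the tuples are equal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} \textsc{S. Ariki and N. Jacon}, Dipper--James--Murphy's conjecture for Hecke algebras of type $B_n$. In: Representation theory of algebraic groups and quantum groups, Progr. Math. 284, 17--32.

\bibitem{AKT} \textsc{S. Ariki, V. Kreiman and S. Tsuchioka}, On the tensor product of two basic representations of $U_v(\widehat{\mathfrak{sl}}_e)$. Adv. Math. 218 (2008), 28--86.

\bibitem{BBO} \textsc{P. Biane, P. Bougerol and N. O'Connell}, Littelmann paths and Brownian paths. Duke Math. J. 130 (2005), 127--167.

\bibitem{CGG} \textsc{M. Chlouveraki, I. Gordon and S. Griffeth}, Cell modules and canonical basic sets for Hecke algebras from Cherednik algebras. Contemp. Math. 562 (2012), 77--89.

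\bibitem{DOV} \textsc{D. Dauvergne, J. Ortmann and B. Vir\'ag}, The directed landscape. Acta Math. 229 (2022), 201--285.

\bibitem{DJM} \textsc{R. Dipper, G. James and E. Murphy}, Hecke algebras of type $B_n$ at roots of unity. Proc. London Math. Soc. (3) 70 (1995), 505--528.

\bibitem{GL} \textsc{S. Gaussent and P. Littelmann}, LS galleries, the path model, and MV cycles. Duke Math. J. 127 (2005), 35--88.

\bibitem{GJ} \textsc{M. Geck and N. Jacon}, Representations of Hecke algebras at roots of unity. Algebra and Applications 15, Springer, London, 2011.

\bibitem{GHJ} \textsc{T. Gerber, G. Hiss and N. Jacon}, Harish-Chandra series in finite unitary groups and crystal graphs. Int. Math. Res. Not. (2015), no. 22, 12206--12250.

\bibitem{Hu} \textsc{J. Hu}, On a generalisation of the Dipper--James--Murphy conjecture. J. Combin. Theory Ser. A 118 (2011), 78--93.

\bibitem{HZW} \textsc{J. Hu, K. Zhou and D. Wang}, On the generalised Dipper--James--Murphy conjecture in quantum characteristic $2$. Monatsh. Math. 181 (2016).

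\bibitem{J1} \textsc{N. Jacon}, Kleshchev multipartitions and extended Young diagrams. Adv. Math. 339 (2018), 367--403.

\bibitem{J2} \textsc{N. Jacon}, Uglov bipartitions and extended Young diagrams. Electron. J. Combin. 26 (2019), no. 3, P3.14; arXiv:1903.01109.

\bibitem{JMMO} \textsc{M. Jimbo, K. C. Misra, T. Miwa and M. Okado}, Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$. Comm. Math. Phys. 136 (1991), 543--566.

\bibitem{Ka} \textsc{J. Kamnitzer}, Mirkovi\'c--Vilonen cycles and polytopes. Ann. of Math. 171 (2010), 245--294.

\bibitem{LS} \textsc{V. Lakshmibai and C. S. Seshadri}, Geometry of $G/P$. V. J. Algebra 100 (1986), 462--557.

\bibitem{Li} \textsc{P. Littelmann}, A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras. Invent. Math. 116 (1994), 329--346.

\bibitem{NY} \textsc{M. Noumi and Y. Yamada}, Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions. Adv. Stud. Pure Math. 40 (2004), 371--442.

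\bibitem{Pak} \textsc{I. Pak}, Hook length formula and geometric combinatorics. S\'em. Lothar. Combin. 46 (2001), B46f.

\bibitem{Ug} \textsc{D. Uglov}, Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan--Lusztig polynomials. In: Physical combinatorics, Progr. Math. 191 (2000), 249--299.

\end{thebibliography}
\end{document}
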